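\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\title{A short proof of the $O(n^{-1/2})$ remainder for the\\
Chow--Robbins stopping boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the three-term expansion of the Chow--Robbins
stopping boundary with remainder $O(n^{-1/2})$, conjectured by Elton and
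proved by Vecer. Near the boundary, the gain from continuing is a quadratic
function of the terminal overshoot. This quadratic lies below a periodic
function, with equality for one explicit rule. A complex form of Wald's
identity evaluates the expectation of the periodic function, one Fourier
mode at a time, and gives the same answer for the explicit rule and the
optimal rule. The argument needs no first-passage distribution and no
earlier estimate of the boundary.
\end{abstract}
\noindent\textbf{Keywords:} Chow--Robbins game; optimal stopping; random walk;
Wald's identity; Fourier series; lattice correction.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification:}
Primary 60G40; secondary 60G42, 60G50.

\section{Introduction and main result}
A fair coin is tossed repeatedly, and a player who may quit at any moment
is paid the proportion of heads seen so far. Write $S_n$ for the number of
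heads minus the number of tails in the first $n$ tosses. Up to an affine
change of payoff, the player seeks a finite stopping time $\tau\ge1$ that
makes $\E(S_\tau/\tau)$ as large as possible. This is the Chow--Robbins
game. Its solution is to quit once the lead $S_n$ reaches a threshold, and
the problem is to locate that threshold.

The existence of an optimal threshold rule is due to Chow and
Robbins~\cite{ChowRobbins}, and its extension to real initial states to
Dvoretzky~\cite{Dvoretzky}. Shepp~\cite{Shepp} and Walker~\cite{Walker}
solved the analogous problem for Brownian motion, whose square-root
boundary gives the first term of the threshold. Constant-order corrections
between discrete and Brownian boundaries were studied by Chernoff and
Petkau~\cite{ChernoffPetkau}, Hogan~\cite{Hogan}, and Lai, Yao, and
AitSahlia~\cite{LaiYaoAitSahlia}. For Gaussian walks, values of the zeta
function enter overshoot corrections in the work of Chang and
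Peres~\cite{ChangPeres}.

H\"aggstr\"om and W\"astlund~\cite{HaggstromWastlund} settled many
individual positions of the game by rigorous computation. Christensen and
Fischer~\cite{ChristensenFischer} extended these computations by showing
that the Brownian value dominates the discrete one, and their data
suggested a further term of order $n^{-1/4}$.

Elton~\cite{Elton} found that term, with an error $O(n^{-7/24})$, and
conjectured in~\cite[(1.2)]{Elton} that the error is $O(n^{-1/2})$.
Vecer~\cite{Vecer} recently proved the conjecture. Our purpose is to prove
Vecer's theorem by a shorter route. After stating it, we describe what
replaces the main steps of the earlier argument.

\subsection{The boundary and the main result}
From now on $(S_m)_{m\ge0}$ is a simple symmetric random walk with $S_0=0$
and natural filtration $(\F_m)$. The value of a real lead $u$ at an integer
time $n\ge1$ is
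\[
 V(u,n)=\sup_\tau\E\frac{u+S_\tau}{n+\tau},
\]
with $\tau\ge0$ ranging over almost surely finite stopping times.

We take one fact about the game from the literature, namely the theorem of
Dvoretzky~\cite{Dvoretzky} that defines the boundary; see
also~\cite[Section 1.1]{Elton}. There are real numbers
$\beta_1<\beta_2<\cdots$ such that $V(u,n)=u/n$ if and only if
$u\ge\beta_n$, and the supremum is attained by the almost surely finite time
\begin{equation}\label{optimal}
 \tau^*=\min\{m\ge0:u+S_m\ge\beta_{n+m}\}.
\end{equation}
Let $\alpha=0.8399\ldots$ be the Shepp--Walker constant, the root in $(0,1)$ of
\begin{equation}\label{alpha}
 \alpha=(1-\alpha^2)\int_0^\infty\e^{\alpha\lambda-\lambda^2/2}\,\dd\lambda .
\end{equation}

\begin{theorem}[Vecer~\cite{Vecer}]\label{main}
For integers $n\to\infty$,
\begin{equation}\label{result}
 \boxed{\displaystyle
 \beta_n=\alpha\sqrt n-\frac12
 -2\zeta(-1/2)\sqrt{\frac\alpha\pi}\,n^{-1/4}+O(n^{-1/2}).}
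\end{equation}
\end{theorem}

\noindent\emph{Organisation of the proof.}
Sections~\ref{sec:majorant} and~\ref{sec:gain} express the gain from
continuing in terms of the overshoot. Section~\ref{sec:phase} contains the
main estimate, and Section~\ref{sec:zeta} derives the two inequalities that
make up~\eqref{result}. The letter $C$ and the symbol $O(\cdot)$ always refer
to absolute constants. In particular, they do not depend on the time, the
initial state, the stopping rule, or the Fourier frequency.

\subsection{Where the simplification comes from}
The proofs of Elton and Vecer both decompose the value according to the
first passage of the walk one level higher, whose law is given by the
Catalan numbers. They must then estimate the unknown value function at the
states so reached. Vecer starts from Elton's bound
$\beta_n=\alpha\sqrt n-\frac12+O(n^{-1/4})$ and obtains cancellation among
these estimates through a spatial average, a coupling, and a quadrature on
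cells. Further sum--integral comparisons remove the curvature of the
boundary and identify the constant. We do not decompose at the first
passage, and so none of these steps is needed. There are three ingredients.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{A quadratic formula for the gain.}
Translate the Brownian boundary so that it passes through the starting
point, and let $Y$ be the depth of the walk below this curve at the moment
of stopping. For a class of rules that stop near the curve, the gain over
stopping at once is determined by $\E Y$ and $\E[-Y(1+Y)]$
(Lemma~\ref{gain}).

\item \emph{One exponential for each frequency.}
Integer steps are invisible to $\e^{2\pi\ii ky}$. Along a line of slope
$\eps$, this function of the depth therefore just rotates, by $2\pi k\eps$
per step. A factor $\e^{-\xi y}$ with $\xi^2/2=-2\pi\ii k\eps$ cancels the
rotation and nearly produces a martingale. Stopping it gives
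$1-\E\cos2\pi kY\approx\sqrt{2\pi k\eps}$ for every rule in the class
(Lemma~\ref{phase}). The errors, including that due to curvature, are
controlled by the modulus of the same process.

\item \emph{A periodic majorant.}
The quadratic $-y(1+y)$ is at most its periodic extension from $[-1,0]$,
whose expectation is known from (ii). Equality holds for the rule that stops
on crossing the translated curve. This rule bounds $\beta_n$ from below, and
the inequality, applied to the optimal rule, bounds it from above.
\end{enumerate}

Several of the tools are borrowed. Lemma~\ref{majorant} combines Shepp's
integral, the supermartingale argument of Christensen and
Fischer~\cite{ChristensenFischer}, and a Taylor expansion used by
Elton~\cite{Elton}; we include its proof. Elton also obtains a lower bound
from a rule that stops within one lattice step of the Brownian boundary.
The periodic quadratic profile comes from his analysis of the value near
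the boundary, and its representation through the terminal depth is central
in~\cite{Vecer}. Using complex exponents to find the exit law of a lattice
walk goes back to Wald~\cite{Wald}. What we add is the uniform estimate in
(ii) and its use in (iii).

\subsection{The integer stopping rule}
For integer leads the threshold is $\lceil\beta_n\rceil$. We recall the
consequence drawn in~\cite[Corollary 1]{Vecer}, with its argument.

\begin{corollary}
Let $a(n)$ be the sum of the three explicit terms in~\eqref{result}. Then
$\lceil\beta_n\rceil=\lceil a(n)\rceil$ for all but $O(\sqrt N)$ integers
$n\le N$.
\end{corollary}
\begin{proof}
If the ceilings differ at a large time $n$, then $|a(n)-j|\le Cn^{-1/2}$ for
some integer $j$. This forces $n\asymp j^2$, and in that range
$a'\asymp1/j$. Each $j$ thus accounts for boundedly many $n$, and only
$O(\sqrt N)$ values of $j$ occur.
\end{proof}

\section{The Brownian majorant}\label{sec:majorant}
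For real $x$ and $t\ge1$, set
\[
 H(x,t)=(1-\alpha^2)\int_0^\infty\e^{\lambda x-\lambda^2t/2}\,\dd\lambda
       =t^{-1/2}\Psi(x/\sqrt t),\qquad \Psi(z)=H(z,1).
\]
The amount by which $H$ fails to be harmonic for the walk is
\[
 R(x,t)=H(x,t)-\tfrac12H(x+1,t+1)-\tfrac12H(x-1,t+1).
\]

\begin{lemma}\label{majorant}
We have $\beta_n\le\alpha\sqrt n$ for every $n$. Moreover,
\begin{align}
 H(\alpha\sqrt t-d,t)-\frac{\alpha\sqrt t-d}{t}
   &=\alpha d^2t^{-3/2}+O(t^{-2}),&&|d|\le2,\label{taylor}\\
 0\le R(x,t)&\le Ct^{-5/2},&&x\le\alpha\sqrt t+2.\label{defect}
\end{align}
\end{lemma}
\begin{proof}
An integration by parts shows that $\Psi'(z)=z\Psi(z)+1-\alpha^2$. By
\eqref{alpha}, therefore, $\Psi(\alpha)=\alpha$, $\Psi'(\alpha)=1$ and
$\Psi''(\alpha)=2\alpha$. Taylor's formula for $\Psi$ at $\alpha$
gives~\eqref{taylor}. As $\Psi$ is convex, it also follows that
$\Psi(z)\ge z$. Hence $H(x,t)\ge x/t$, with equality at $x=\alpha\sqrt t$.

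Next,
\[
 R(x,t)=(1-\alpha^2)\int_0^\infty\e^{\lambda x-\lambda^2t/2}
        \bigl(1-\e^{-\lambda^2/2}\cosh\lambda\bigr)\,\dd\lambda .
\]
Since $1+\lambda^2/2\le\cosh\lambda\le\e^{\lambda^2/2}$ and
$\e^{-\lambda^2/2}\ge1-\lambda^2/2$, the last factor lies in
$[0,\lambda^4/4]$. Thus
$0\le R(x,t)\le\frac14t^{-5/2}\Psi^{(4)}(x/\sqrt t)$ for all $x$, which
gives~\eqref{defect} because $\Psi^{(4)}$ is increasing.

Finally, $H(u+S_m,n+m)$ is a nonnegative supermartingale that dominates the
payoff, so $V\le H$. At $u=\alpha\sqrt n$ this says $V(u,n)\le u/n$, whence
$\beta_n\le\alpha\sqrt n$.
\end{proof}

\section{Admissible rules and their gain}\label{sec:gain}
Fix $n$ so large that $\eps=\alpha/(2\sqrt n)\le1/16$, and put
\[
 b_m=\alpha\sqrt{n+m}-\alpha\sqrt n,\qquad
 \Delta_m=b_{m+1}-b_m,\qquad Y_m=b_m-S_m .
\]
Then $Y_0=0$, and $\eps\{1+(m+1)/n\}^{-1/2}\le\Delta_m\le\eps$. Consequently
\begin{equation}\label{slope}
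 0\le1-\Delta_m/\eps\le\min(m/n,1)+1/n .
\end{equation}
Call an almost surely finite stopping time $\tau$ \emph{admissible} if
\begin{equation}\label{admissible}
 Y_m\ge-\tfrac12\ \text{ for all }m<\tau,\qquad
 Y_\tau\le\tfrac12,\qquad S_\tau\ge1 .
\end{equation}
In that case $\tau\ge1$, and $Y_m\ge-3/2$ for all $m\le\tau$.

For $4\eps\le s\le1$, consider the process $N_m=\e^{-sY_m}$. Since
\[
 \e^{-s\Delta_m}\cosh s\ge(1-s^2/4)(1+s^2/2)\ge1+s^2/8,
\]
it satisfies, for every admissible $\tau$,
\begin{equation}\label{growth}
 \E(N_{m+1}\mid\F_m)\ge(1+s^2/8)N_m,\qquad
 \max_{m\le\tau}N_m\le\e^{3s/2}.
\end{equation}

\begin{lemma}[Duration and terminal depth]\label{duration}
Every admissible $\tau$ satisfies
\[
 \E\min(\tau/n,1)\le C\eps,\qquad \E|1+Y_\tau|\le C\sqrt\eps .
\]
\end{lemma}
\begin{proof}
By~\eqref{growth}, $(1+s^2/8)^{-m}N_m$ is a submartingale that is bounded up
to time $\tau$. Optional stopping and Bernoulli's inequality give
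\[
 \e^{-3s/2}\le\E(1+s^2/8)^{-\tau}\le\E\frac8{8+s^2\tau}
 \le1-\frac19\E\min(s^2\tau,1).
\]
Hence $\E\min(s^2\tau,1)\le14s$. The choice $s=4\eps$, for which
$s^2\ge1/n$, proves the first bound.

If $\eps\tau<1/2$, then $S_{\tau-1}\le b_{\tau-1}+1/2<1$. This forces
$S_\tau=1$, so that $1+Y_\tau=b_\tau\in[0,\eps\tau]$. In all cases
$|1+Y_\tau|\le3/2$. Thus $|1+Y_\tau|\le3\min(\eps\tau,1)$, and the choice
$s=\sqrt\eps$ proves the second bound.
\end{proof}

For an initial state $u=\alpha\sqrt n-\delta$, define the normalised gain
of $\tau$ over immediate stopping by
\[
 G(\delta,\tau)=\frac{n^{3/2}}\alpha
 \left(\E\frac{u+S_\tau}{n+\tau}-\frac un\right).
\]
At step $m$, the walk lies at depth
$\alpha\sqrt{n+m}-(u+S_m)=\delta+Y_m$ below the Brownian boundary.

\begin{lemma}[The gain from continuing]\label{gain}
For $0\le\delta\le1/2$ and admissible $\tau$,
\begin{equation}\label{gaineq}
 G(\delta,\tau)=(1-2\delta)\,\E Y_\tau+\E[-Y_\tau(1+Y_\tau)]+O(\eps).
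\end{equation}
\end{lemma}
\begin{proof}
The depth is at least $-3/2$ up to time $\tau$. So $H(u+S_m,n+m)$ is bounded
up to that time, and~\eqref{defect} applies along the path. By optional
stopping,
\[
 0\le H(u,n)-\E H(u+S_\tau,n+\tau)=\E\sum_{m<\tau}R(u+S_m,n+m)
 \le Cn^{-3/2}\,\E\min(\tau/n,1),
\]
which is $O(n^{-2})$ by Lemma~\ref{duration}. Now use~\eqref{taylor} at the
initial state and at the terminal state, whose depth lies in $[-3/2,1]$:
\[
 G(\delta,\tau)=\delta^2-
 \E\left[\Bigl(\frac n{n+\tau}\Bigr)^{3/2}(\delta+Y_\tau)^2\right]+O(\eps).
\]
The factor $(n/(n+\tau))^{3/2}$ is $1+O(\min(\tau/n,1))$, so by
Lemma~\ref{duration} it may be dropped at a cost $O(\eps)$. It remains to
note that $\delta^2-(\delta+y)^2=(1-2\delta)y-y(1+y)$.
\end{proof}

\section{Fourier modes of the lattice phase}\label{sec:phase}
The next lemma shows that, to the accuracy we need, the law of $Y_\tau$
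modulo one does not depend on the admissible rule.

\begin{lemma}[An approximate Wald identity]\label{phase}
Let $\tau$ be admissible, let $k\ge1$ be an integer, and put
$s=\sqrt{2\pi k\eps}$. Then
\begin{equation}\label{phaseeq}
 1-\E\cos(2\pi kY_\tau)=s+O\bigl(s\sqrt\eps+\min(s^3,s)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $s>1$ the claim holds because the left side lies in $[0,2]$. Let
$s\le1$. As $s\ge\sqrt\eps\ge4\eps$, we may use~\eqref{growth}. Define
\[
 \xi=(1-\ii)s,\qquad M_m=\e^{(2\pi\ii k-\xi)Y_m},
\]
so that $M_0=1$ and $|M_m|=N_m$. The steps of the walk are $\pm1$ and
$\e^{\pm2\pi\ii k}=1$. Therefore
\[
 \E(M_{m+1}\mid\F_m)=\rho_mM_m,\qquad
 \rho_m=\e^{(2\pi\ii k-\xi)\Delta_m}\cosh\xi .
\]
We have $\cosh\xi=\e^{\xi^2/2}(1+O(s^4))$, $\xi^2/2=-\ii s^2$ and
$2\pi k=s^2/\eps$. Hence
\[
 \rho_m=\exp\bigl\{-\ii s^2(1-\Delta_m/\eps)-\xi\Delta_m\bigr\}\,(1+O(s^4)).
\]
By~\eqref{slope}, together with $|\xi\Delta_m|\le2s\eps\le2s^2\sqrt\eps$ and
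$1/n\le C\sqrt\eps$, it follows that
\[
 |\rho_m-1|\le Cs^2w_m,\qquad\text{where}\quad
 w_m=s^2+\sqrt\eps+\min(m/n,1).
\]
The weights $w_m$ are bounded and nondecreasing, so~\eqref{growth} yields
\[
 \bigl|\E(M_{m+1}-M_m\mid\F_m)\bigr|\le Cs^2w_mN_m
 \le8C\,\E(w_{m+1}N_{m+1}-w_mN_m\mid\F_m).
\]
Take expectations on the event $\{m<\tau\}\in\F_m$ and sum over $m<j$. Both
sides telescope. Since $M_m$ and $w_mN_m$ are bounded up to time $\tau$, we
can let $j\to\infty$ and obtain
\[
 |\E M_\tau-1|\le C\,(\E w_\tau N_\tau-w_0)
 \le C\bigl\{(\e^{3s/2}-1)w_0+\e^{3s/2}\,\E\min(\tau/n,1)\bigr\}.
\]
Lemma~\ref{duration} and $\eps\le s\sqrt\eps$ now give
\begin{equation}\label{wald}
 \E M_\tau=1+O(s^3+s\sqrt\eps).
\end{equation}

On the other hand, because $|1+Y_\tau|\le3/2$,
\[
 \e^{-\xi}M_\tau=\e^{2\pi\ii kY_\tau}\,\e^{-\xi(1+Y_\tau)}
 =\e^{2\pi\ii kY_\tau}+O\bigl(s\,|1+Y_\tau|\bigr).
\]
Taking expectations, and using~\eqref{wald} and Lemma~\ref{duration}, we find
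\[
 \E\e^{2\pi\ii kY_\tau}=\e^{-\xi}+O(s^3+s\sqrt\eps).
\]
As $\xi^2$ is purely imaginary, the real part of $\e^{-\xi}$ is
$1-s+O(s^3)$. This proves~\eqref{phaseeq}.
\end{proof}

\section{The zeta coefficient and the two bounds}\label{sec:zeta}
Write $\{y\}$ for the fractional part of $y$, and recall the Fourier series
\[
 p(y):=\{y\}(1-\{y\})=\sum_{k\ge1}\frac{1-\cos2\pi ky}{\pi^2k^2}.
\]
Sum~\eqref{phaseeq} with the weights $(\pi k)^{-2}$. The error terms
contribute at most a constant times
\[
 \eps\sum_{k\ge1}k^{-3/2}+\eps^{3/2}\sum_{k\le1/\eps}k^{-1/2}
 +\eps^{1/2}\sum_{k>1/\eps}k^{-3/2}=O(\eps).
\]
Thus, for every admissible $\tau$,
\begin{equation}\label{mean}
 \E p(Y_\tau)=\gamma\sqrt\eps+O(\eps),\qquad
 \gamma=\frac{\sqrt{2\pi}}{\pi^2}\,\zeta(3/2).
\end{equation}
The quadratic in Lemma~\ref{gain} equals $p$ on $[-1,0]$ and is negative
elsewhere, so
\begin{equation}\label{pointwise}
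 -y(1+y)\le p(y),\qquad\text{with equality for }-1\le y\le0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\delta_n=\alpha\sqrt n-\beta_n$. By Lemma~\ref{majorant},
$\delta_n\ge0$.

\smallskip\noindent\emph{Lower bound for $\beta_n$.}
Let $\sigma=\min\{m\ge1:Y_m\le0\}$, which is finite by the law of the
iterated logarithm. We have $Y_m\ge0$ for $m<\sigma$, $-1\le Y_\sigma\le0$,
and $S_\sigma\ge b_\sigma>0$. So $\sigma$ is admissible and gives equality
in~\eqref{pointwise}. By~\eqref{gaineq}, \eqref{mean} and
$\E Y_\sigma\ge-1$, there is an absolute constant $C_0>0$ such that
\[
 G(\delta,\sigma)\ge\gamma\sqrt\eps-(1-2\delta)-C_0\eps,
 \qquad0\le\delta\le1/2.
\]
For large $n$, we can choose $\delta\in(0,1/2)$ with
$1-2\delta=\gamma\sqrt\eps-2C_0\eps$. The gain is then positive, which means
that $\alpha\sqrt n-\delta<\beta_n$. Hence, for all large $n$,
\begin{equation}\label{lower}
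 1-2\delta_n>\gamma\sqrt\eps-2C_0\eps>0 .
\end{equation}

\smallskip\noindent\emph{Upper bound for $\beta_n$.}
Take $n$ so large that $0\le\delta_t<1/2$ for all $t\ge n$,
as~\eqref{lower} allows. Let $\delta_n<\delta\le1/2$ and
$u=\alpha\sqrt n-\delta$. Then $u<\beta_n$, so the optimal
time~\eqref{optimal} has $G(\delta,\tau^*)>0$. Its definition gives
\[
 \delta+Y_m>\delta_{n+m}\ge0\quad(m<\tau^*),\qquad
 \delta+Y_{\tau^*}\le\delta_{n+\tau^*}<\tfrac12,\qquad
 S_{\tau^*}\ge\beta_{n+\tau^*}-u>0,
\]
the last inequality because the boundary increases. Thus $\tau^*$ is
admissible. Lemma~\ref{duration} gives $\E Y_{\tau^*}\le-1+C\sqrt\eps$, and
then \eqref{gaineq}, \eqref{pointwise} and~\eqref{mean} imply
\[
 0<G(\delta,\tau^*)\le\gamma\sqrt\eps-(1-2\delta)(1-C\sqrt\eps)+C\eps .
\]
Letting $\delta\downarrow\delta_n$, we conclude that for large $n$
\begin{equation}\label{upper}
 1-2\delta_n\le\frac{\gamma\sqrt\eps+C\eps}{1-C\sqrt\eps}
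 =\gamma\sqrt\eps+O(\eps).
\end{equation}

Together, \eqref{lower} and~\eqref{upper} say that
$\beta_n=\alpha\sqrt n-\frac12+\frac12\gamma\sqrt\eps+O(\eps)$. The
functional equation of the zeta function gives
$\zeta(3/2)=-4\pi\zeta(-1/2)$. Since $\eps=\alpha/(2\sqrt n)$,
\[
 \frac12\gamma\sqrt\eps=\frac{\zeta(3/2)}{2\pi^2}\sqrt{\pi\alpha}\,n^{-1/4}
 =-2\zeta(-1/2)\sqrt{\frac\alpha\pi}\,n^{-1/4},
\]
and~\eqref{result} follows.
\end{proof}

\section*{A note on the use of AI}
The proof and the text were produced by Claude, an AI model made by
Anthropic. No step relies on numerical computation or on data.

\end{document}
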